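# A short proof of the fine-grained Courcelle theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lokshtanov, Panolan, Saurabh, Xue and Zehavi bounded the running time in Courcelle's theorem in terms of the treewidth and the numbers of vertex and set variables in each quantifier block. We prove their theorem from one gluing lemma and one counting lemma. The proof gives a sharper bound, in the form of a single nested tower. As a complement, we reprove their lower bounds briefly and answer one of their open questions.

## 1. Introduction

Graphs are finite and simple, and the input graph has $n\ge1$ vertices. Logarithms have base 2. Put $\exp^{(0)}(x)=x$ and $\exp^{(i+1)}(x)=2^{\exp^{(i)}(x)}$, and write $\hat O(x)$ for $x^{1+o(1)}$.

Let $S=((k_1,s_1),\dots,(k_d,s_d))$ with $k_i\ge1$ and $s_i\ge0$. *Block $i$* consists of $k_i$ vertex variables and $s_i$ set variables. A formula of *level $i$* has its free variables in blocks $1,\dots,i$ and is built as follows.

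- A formula of level $d$ is a Boolean combination of atoms $x=y$, $\mathrm{adj}(x,y)$ and $x\in X$.
- A formula of level $i-1$ is a Boolean combination of formulas $\exists\bar\xi\,\psi$ and $\forall\bar\xi\,\psi$, where $\psi$ has level $i$ and $\bar\xi$ is a possibly empty list of variables of block $i$.

An *$S$-sentence* is a formula of level 0. It need not be prenex. Up to renaming variables, this is the definition in [LPSXZ].

Let $T_{\rm td}(G,t)$ be the time needed to compute a tree decomposition of width $t^{O(1)}$ of a graph $G$ of treewidth at most $t$. As in [LPSXZ], constants in $O(\cdot)$ may depend on $d$.

**Theorem 1** ([LPSXZ, Theorem 1.1]). *Given a graph $G$ of treewidth at most $t\ge1$ and an $S$-sentence $\phi$, one can decide whether $G\models\phi$ in time $T_{\rm td}(G,t)$ plus*

$$f(d)\Big(\sum_{j<i}\exp^{(i)}(\hat O(s_jk_i))+\sum_i2^{O(s_dk_i)}+\sum_{j\le i}\exp^{(i)}(\hat O(t_jk_i))+\sum_i\exp^{(i)}(\hat O(k_i\log t))\Big)\big(n+|\phi|^{O(1)}\big).$$

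*Here $t_j=\min(k_j,t)$, all indices lie in $\{1,\dots,d\}$, and $f$ is computable.*

**Previous work.** Courcelle [C] proved that the problem takes linear time for fixed $\phi$ and $t$. Frick and Grohe [FG] showed that the dependence on $\phi$ cannot be elementary unless P = NP. Korhonen, Lokshtanov and Saurabh [KLS] obtained time $O(|G|)+g(\phi,t)$ for some computable $g$. Theorem 1, which comes with nearly matching lower bounds, is the best previous fine-grained bound. The proof in [LPSXZ] is the only one I know of.

**What is new.** We give a short proof of the following theorem and deduce Theorem 1 from it. For an integer $w\ge2$ and a sufficiently large constant $c=c(d)\ge 2$, put

$$K=k_1+\dots+k_d,\qquad s=s_1+\dots+s_{d-1},$$

$$E_{d+1}=s+\min(K,w)+\log w,\qquad E_i=(2k_i)^{c\,k_iE_{i+1}}\quad(i=d,\dots,1).$$

**Theorem 2.** *Given an $S$-sentence $\phi$ and a tree decomposition of $G$ with $O(n)$ bags, each of size at most $w$, one can decide whether $G\models\phi$ in time*

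$$E_1^{O(1)}\big(n+2^{O(s_dK)}|\phi|^{O(1)}\big).$$

We keep the outline of [LPSXZ]: compute types by dynamic programming, and count them by cutting the graph around the quantified vertices. Composition of types goes back to Feferman and Vaught [FV], and the cutting argument is the standard closure under lowest common ancestors [FLMS]. Three changes remove most of the work.

1. Vertex variables may be empty, as in Kneis, Langer and Rossmanith [KLR], and boundary vertices keep their own names. Gluing is then a union of sets of facts. This eliminates the relabelling and recolouring machinery of [LPSXZ] and the case analysis over nice decompositions.
2. We count types with the outer variables pinned to the boundary. One induction then replaces two coupled recurrences.
3. We keep the bound in the nested form that the induction produces. Several pages of estimates on sums of towers reduce to two elementary inequalities.

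Sections 2–5 contain the whole proof. Beyond textbook facts about tree decompositions, it uses only a treewidth approximation algorithm, in Section 5. Section 6, on lower bounds, is independent. We do not treat the weighted extension in [LPSXZ].

The following inequalities are immediate from the definitions:

$$E_1\ge\dots\ge E_{d+1},\qquad E_d\ge4^sw^2,\qquad E_i\ge2^{k_i}\quad(i\le d).\tag{1}$$

## 2. Types and gluing

*We ignore the set variables of block $d$ until the end of Section 4.* This leaves $s$ set variables.

An *$i$-assignment* $\alpha$ in a graph $H$ gives each variable of blocks $1,\dots,i$ a subset of $V(H)$. A vertex variable receives a set of size **at most** one. To restrict $\alpha$ to a subgraph, intersect every value with its vertex set.

Let $B\subseteq V(H)$ be a set, called the *boundary*. A *fact* is a statement of one of the forms

$$x\cap\xi\ne\emptyset,\qquad\text{some edge joins $x$ and $y$},\qquad v\in\xi,$$

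where $x,y$ are vertex variables, $\xi$ is any variable, and $v\in B$. The first form expresses equality, membership and, when $\xi=x$, nonemptiness.

For an $i$-assignment $\alpha$, the *type* $\mathrm{tp}(H,B,\alpha)$ consists of:

- its *label*, the set of true facts about the assigned variables that mention a variable of block $i$;
- if $i<d$, its set of *children*, $\{\mathrm{tp}(H,B,\beta):\beta\text{ is an $(i+1)$-assignment extending }\alpha\}$.

We store a type as a labelled rooted tree with no two identical sibling subtrees. For $i=0$ we write $\mathrm{tp}(H,B)$. Renaming vertices outside $B$ does not change a type.

**Lemma A (gluing).** *Let $H=H_1\cup H_2$, where $H_1,H_2$ have boundaries $B_1,B_2$ and $V(H_1)\cap V(H_2)=B_1\cap B_2$. Let $B\subseteq B_1\cup B_2$, and let $\alpha$ be an $i$-assignment in $H$ with restrictions $\alpha_1,\alpha_2$. Then $\mathrm{tp}(H,B,\alpha)$ can be computed in polynomial time from $B,B_1,B_2$ and the two types $\mathrm{tp}(H_j,B_j,\alpha_j)$ alone.*

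*Proof.* Use downward induction on $i$. A true fact is witnessed by one vertex or one edge, which lies in $H_1$ or $H_2$. So the new label is the union of the two labels, less the facts that name a vertex outside $B$.

Suppose $i<d$, and let $I=B_1\cap B_2$. Extensions $\beta_1,\beta_2$ of $\alpha_1,\alpha_2$ are the restrictions of a common extension of $\alpha$, namely their union, exactly when:

- each variable of block $i+1$ contains the same vertices of $I$ under both; and
- each vertex variable of block $i+1$ that is nonempty under both has its vertex in $I$.

Both conditions can be read from the labels of the types of $\beta_1$ and $\beta_2$. We therefore obtain the children by recursively gluing all pairs of children that pass this test, and deleting duplicates. Each pair of nodes of the two input trees is handled at most once, so the time is polynomial. ∎

## 3. Counting types

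To *pin* a vertex variable is to prescribe its value, which must be empty or a single boundary vertex.

**Lemma B (counting).** *Let $1\le i\le d$, and fix a set $B$ with $|B|\le2iw$. Declare $p$ of the vertex variables of blocks $1,\dots,i$ to be loose, including all those of block $i$, and pin the others. Let $H$ range over all graphs of treewidth less than $w$ with $B\subseteq V(H)$, and let $\alpha$ range over the $i$-assignments that respect the pins. Then $\mathrm{tp}(H,B,\alpha)$ takes at most $(2p)^{c\,pE_{i+1}}$ values.*

*Proof.* Use downward induction on $i$. The implicit constants below do not depend on $c$, so it suffices to prove the bound $(2p)^{O(pE_{i+1})}$.

**The case $i=d$.** The type is just a label, and each fact in it mentions a loose variable. Every nonempty subgraph of $H$ has a vertex of degree less than $w$. Hence we can orient $H$ with all out-degrees less than $w$. The label is determined by the following data for each loose variable.

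| Data | Number of options |
|---|---|
| that it is empty, or the boundary vertex it equals, or else the first loose variable equal to it | $1+\lvert B\rvert+p$ |
| the set variables containing it | $2^s$ |
| its neighbours among the pinned vertices | $2^{\min(K,\lvert B\rvert)}$ |
| its out-neighbours among the loose vertices, each named by one loose variable | $(p+1)^{\min(K,w)}$ |

The product of these numbers is $(2p)^{O(E_{d+1})}$, and there are $p$ loose variables.

**The case $i<d$.** Put $b=2(i+1)w$.

*Step 1: all variables pinned.* First count the types of $i$-assignments for a fixed boundary of size at most $b$, when all vertex variables are pinned. The label is determined by the edges and set memberships inside the boundary. Apply the induction hypothesis with exactly the vertex variables of block $i+1$ loose. It shows that the children come from one fixed collection of at most $E_{i+1}$ types. By (1), the number of types is therefore at most

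$$2^{b^2+bs}\cdot2^{E_{i+1}}=2^{O(E_{i+1})}.\tag{2}$$

*Step 2: cutting into pinned pieces.* Let $H,\alpha$ be as in the lemma. Take a rooted binary tree decomposition of $H$ with bags of size at most $w$. For each nonempty loose variable, mark a node whose bag contains its vertex. Close the marked set under lowest common ancestors. At most $2p-1$ nodes are now marked. Let $Z$ be the union of $B$ and the marked bags. Then $Z$ contains the value of every vertex variable.

Partition the tree into single marked nodes and connected components of unmarked nodes. The top node of a component is the root or a child of a marked node, so there are at most $6p$ parts. A component has at most one marked neighbour above it. It also has at most one below it, since the lowest common ancestor of two would lie in the component.

Let $H_1,\dots,H_{6p}$ be the subgraphs induced by the union of the bags of each part, padded with empty graphs. Put $B_j=V(H_j)\cap Z$. A vertex that occurs both inside and outside a component occurs in the bag of one of its marked neighbours. Hence $|B_j|\le|B|+2w\le b$, and distinct pieces $H_j$ meet only in $Z$. Their union is $H$.

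*Step 3: counting.* Fix once and for all a set $U\supseteq B$ of size $|B|+2pw$. After renaming vertices outside $B$, we may assume $Z\subseteq U$. Record:

- the values of the loose variables, which lie in $U$;
- the sets $B_j\subseteq U$;
- the types $\mathrm{tp}(H_j,B_j,\alpha|_{H_j})$.

This record determines $\mathrm{tp}(H,B,\alpha)$. Indeed, glue the pieces one at a time by Lemma A, keeping all vertices of $Z$ in the boundary until the last step, when only $B$ is kept.

Once the first two items are chosen, every vertex variable $x$ is pinned in every piece, to the value $\alpha(x)\cap B_j$. So (2) applies, and the number of records is at most

$$(|U|+1)^p\Big((|U|+1)^b\,2^{O(E_{i+1})}\Big)^{6p}.$$

We have $|U|+1\le(2p)^{O(w)}$, $b=O(w)$ and $w^2\le E_{i+1}$. Thus this number is $(2p)^{O(pE_{i+1})}$. ∎

## 4. Proof of Theorem 2

**Size of the types.** Let $H$ be a subgraph of $G$ with a boundary $B$ of size at most $w$. Apply Lemma B with all $p=k_1+\dots+k_i$ vertex variables loose, and let $k_j$ be the largest of $k_1,\dots,k_i$. A node at depth $i-1$ of $\mathrm{tp}(H,B)$ then has at most

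$$(2dk_j)^{cdk_jE_{j+1}}=E_j^{O(1)}\le E_1^{O(1)}$$

children. The depth is $d$, and labels have size polynomial in $K+s+w$. So $\mathrm{tp}(H,B)$ has size $E_1^{O(1)}$, and gluing two such types takes time $E_1^{O(1)}$.

**Computing the type of $G$.** The type of a single vertex or edge, with all its vertices in the boundary, is found by trying all $2^{O(K+s)}\le E_1^{O(1)}$ assignments.

Root the decomposition. For a node $u$ with bag $B_u$, let $G_u$ be the union of the graphs $G[B_v]$ over $u$ and its descendants $v$. Compute $\mathrm{tp}(G_u,B_u)$ bottom-up. First glue together the vertices and edges of $G[B_u]$. Then glue on $(G_v,B_v)$ for each child $v$, keeping the boundary $B_u$. Lemma A applies because $G_v$ meets the graph built so far exactly in $B_u\cap B_v$. There are $O(w^2n)$ gluings, so the total time is $E_1^{O(1)}n$.

**Evaluating $\phi$.** After adding vacuous quantifiers, each quantifier of $\phi$ binds a whole block. Evaluate $\phi$ recursively along the type of $G$. A quantifier over block $i$ ranges over those children of the current node in which all vertex variables of block $i$ are nonempty. These are exactly the types of the ordinary extensions of the current assignment.

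At a leaf, the labels along the path give the truth value of every atom, except those involving the ignored set variables of block $d$. Only the intersections of these sets with the at most $K$ chosen vertices matter, and the labels tell us which chosen vertices coincide. So a quantifier over block $d$ also ranges over the at most $2^{s_dK}$ choices of these intersections. The evaluation takes time $E_1^{O(1)}2^{O(s_dK)}|\phi|^{O(1)}$. ∎

## 5. Proof of Theorem 1

**The decomposition.** Korhonen's algorithm [K] computes a tree decomposition of width at most $2t+1$ in time $2^{O(t)}n$. If $t\le K$, we use it, at cost $E_1^{O(1)}n$. If $t>K$, we compute a decomposition of width $t^{O(1)}$ in time $T_{\rm td}(G,t)$. As usual, contracting redundant nodes leaves $O(n)$ bags. In both cases

$$\min(K,w)=O(\min(K,t))=O(t_1+\dots+t_d),\qquad\log w=O(1+\log t).$$

Apply Theorem 2. Since $xy\le x^2+y^2$ and $K\le d\max_i k_i$,

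$$E_1^{O(1)}2^{O(s_dK)}\le E_1^{O(1)}+\sum_i2^{O(s_dk_i)}.$$

Put $z_i=t_ik_i$ for $i<d$. Let $z_d$ be the largest of the numbers $s_jk_d$ ($j<d$), $t_jk_d$ ($j\le d$) and $k_d\log t$. Each $\exp^{(j)}(\hat O(z_j))$ is a term in Theorem 1. It remains to bound $E_1^{O(1)}$ by one of these terms.

**Unfolding the tower.** For $a,x\ge1$, $y\ge2$ and integers $r,C\ge1$, we have

$$a2^y\le\max\{\hat O(a),\,2^{y\log 2y}\},\qquad\big(\exp^{(r)}(x)\big)^C\le\exp^{(r)}(Cx).\tag{3}$$

For the first inequality, if $a\le y^y$ then $a2^y\le2^{y\log2y}$. Otherwise $y\log y<\log a$, so $2^y=a^{o(1)}$. The second follows by induction on $r$ from $Cu\le u^C$ for $u\ge2$.

We claim that for every $i\le d$ there is a $j\ge i$ with

$$\log E_i\le\exp^{(j-i)}(\hat O(z_j)).$$

For $i=d$, we have $\log E_d=O(z_d\log2z_d)$. For $i<d$, write $\log E_i=a2^y$, where $a=ck_i\log2k_i\le\hat O(z_i)$ and $y=\log E_{i+1}$. By induction, $y\le\exp^{(r)}(\hat O(z_j))$ for some $j>i$, with $r=j-i-1$. Then $y\log2y$ obeys a bound of the same form. This is clear for $r=0$, and for $r\ge1$ it follows from $y\log2y\le y^2$ and (3). The first inequality in (3) now proves the claim.

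Taking $i=1$ and using (3) once more gives $E_1^{O(1)}\le\exp^{(j)}(\hat O(z_j))$ for some $j$.

The function hidden in $\hat O$ can be taken independent of $d$. It depends on $d$ only through computable constant factors $C$. Each can be replaced by $\log z_j$ unless $z_j<2^C$, and in that case the term is absorbed in $f(d)$. ∎

## 6. Complement: the lower bounds

Assume the Exponential Time Hypothesis (ETH). By the sparsification lemma [IPZ], there is a $\delta>0$ such that satisfiability of a 3-CNF formula $\Psi$ with $m$ clauses cannot be decided in time $O(2^{\delta m})$. Number the variables of $\Psi$ by integers in $[0,3m)$.

The first open question in [LPSXZ] asks whether $\hat O$ can be replaced by $O$ in Theorem 1.

**Proposition 3.** *Under ETH it cannot, already for $d=t=1$ and $s_1=0$.*

*Proof.* Let $k$ be the least power of two with $k\log k\ge3m$, and let $G$ be a path on $k$ vertices. Existentially quantify distinct vertices $y_0,\dots,y_{k-1}$ and arbitrary vertices $x_1,\dots,x_k$. Index the variables of $\Psi$ by pairs $(a,e)$ with $1\le a\le k$ and $0\le e<\log k$. Replace variable $(a,e)$ by the disjunction of the atoms $x_a=y_u$ over all $u$ whose bit $e$ is 1.

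The resulting sentence holds exactly when $\Psi$ is satisfiable. The strengthened theorem would decide it in time $2^{O(k)}m^{O(1)}=2^{O(m/\log m)}$. ∎

The next theorem collects the four lower bounds of [LPSXZ]. As in the proofs there, $o(\cdot)$ refers to the limit in which all parameters in its argument grow.

**Theorem 4** ([LPSXZ]). *Fix $j\le i\le d$. Under ETH, no algorithm decides prenex $S$-sentences in time $F\cdot R\cdot(n+|\phi|)^{O(1)}$, where $F$ is any function of the parameters not occurring in $R$, and $R$ is one of:*

- *(a) $\exp^{(i)}(o(s_jk_i))$ with $j<i$, on trees;*
- *(b) $2^{o(s_dk_i)}$, on trees;*
- *(c) $\exp^{(i)}(o(\min(k_j,t)\,k_i))$, for first-order sentences;*
- *(d) $\exp^{(i)}(o(k_i\log t))$, for first-order sentences.*

Encoding numbers by trees is due to [FG]. The splitting into groups and the three ways of comparing digits follow [LPSXZ].

*Proof.* Unused blocks are filled with one vacuous variable. When the clauses of $\Psi$ are split into groups, a *local solution* is an assignment to the variables of one group that satisfies that group. Thus $\Psi$ is satisfiable exactly when one can pick a local solution for each group with no two in conflict.

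**Single exponentials.** Let $r=\lceil\sqrt{3m}\,\rceil$, and index the variables by pairs $(a,e)\in\{1,\dots,r\}^2$. All quantifiers are existential.

- For (b), replace variable $(a,e)$ by $x_a\in X_e$, and take a path on $r$ vertices.
- For (c) with $i=1$, replace it by $\mathrm{adj}(x_a,y_e)$. Take $r$ vertices and, for each subset of them, one further vertex with that neighbourhood. Put $t=r$.
- For (d) with $i=1$, use $r$ groups of at most $r$ clauses. Join nonconflicting local solutions of different groups, and ask for an $r$-clique. Put $t=r8^r$.

In each case $n=2^{O(r)}$, and the supposed algorithm would take time $2^{o(m)}$.

**Towers.** For (a), (c) and (d) with $i\ge2$, we may assume $d=i$. Split the clauses evenly into $q$ groups, where $q$ is a large constant. Put $m_2=3m$, $m_{h+1}=\lceil\log m_h\rceil$, and now $r=\lceil\sqrt{m_{d+1}}\,\rceil$. We first build a tree with labelled arcs, using a fresh copy of a gadget each time.

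- The *$d$-gadget* of a number $u<m_d$ is a directed path of $r$ *digit nodes*, starting at its root, with arcs labelled `next`. The nodes stand for the $r$ digits of $u$ in base $2^r$.
- For $2\le h<d$, the *$h$-gadget* of $u<m_h$ has a root with an arc to the root of the $(h+1)$-gadget of each position $0\le e<m_{h+1}$. This arc is labelled by bit $e$ of $u$.
- The *1-gadget* of a local solution has a root with an arc to the root of the 2-gadget of each of its variables. This arc is labelled by the value of the variable.

Each group gets a node with `pick` arcs to the 1-gadgets of its local solutions. A common root has `next` arcs to the group nodes.

For a tuple $\bar x$ of roots of $(h-1)$-gadgets, define

$$\mathrm{Ok}_h(\bar x)=\neg\exists u,v,a,b\ \big[u,v\in\bar x\ \wedge\ u\xrightarrow{0}a\ \wedge\ v\xrightarrow{1}b\ \wedge\ \mathrm{Eq}_h(a,b)\big].$$

For $h<d$, let $\mathrm{Eq}_h(a,b)=\mathrm{Ok}_{h+1}(a,b)$. Let $\mathrm{Eq}_d(a,b)$ say that there exist `next`-paths of $r$ nodes starting at $a$ and $b$ whose corresponding digits are equal.

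Two numbers are equal exactly when no position carries both a 0 and a 1. By downward induction, $\mathrm{Eq}_h$ therefore tests whether two $h$-gadgets encode the same number. Hence $\mathrm{Ok}_2$ says that there is no conflict. Let $\phi$ say that there are $q$ distinct nodes with `pick` arcs to $x_1,\dots,x_q$, respectively, such that $\mathrm{Ok}_2(\bar x)$. Then $\phi$ holds exactly when $\Psi$ is satisfiable. The variables quantified in $\mathrm{Ok}_h$ form block $h$, and those of $\mathrm{Eq}_d$ join block $d$.

**Comparing digits.**

For (d), add $2^r$ hubs, one for each digit value, and a `hub` arc from each digit node to its hub. Two digits are equal when there exists a common hub.

For (c), add $r$ hubs, each with a `hub` arc from the common root. Join each digit node by ordinary edges to the hubs that index its 1-bits. In block $j$, quantify $r$ distinct hubs. Two digits are equal when their adjacencies to these hubs agree, which is a quantifier-free condition.

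For (a), hang from each digit node of value $e$ a directed path of $e$ arcs labelled `dec`, followed by one arc labelled `zero`. In block $j$, quantify $r$ sets. They give every node $u$ an $r$-bit number $\nu(u)$. Require that there be no `dec` arc $uv$ with $\nu(u)\ne\nu(v)+1$, and no `zero` arc $uv$ with $\nu(u)\ne0$. This adds a disjunct inside the brackets of $\mathrm{Ok}_{j+1}$. The requirement can be met, and it forces $\nu$ to equal the digit at every digit node. So digits are compared by comparing $\nu$.

**Removing the labels.** Number the seven arc labels $1,\dots,7$. Replace an arc $uv$ with label $\ell$ by a path $u=p_0,p_1,\dots,p_{30}=v$. Attach two leaves to each of $p_{10}$, $p_{11}$ and $p_{12+\ell}$. In case (c), also join each such pair of leaves by an edge.

Call a vertex *heavy* if it has degree at least 3 and, in case (c), lies in a triangle. This is an existential property. The only adjacent heavy vertices are the pairs $p_{10},p_{11}$.

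Now $u\xrightarrow{\ell}v$ holds exactly when there is a simple path $u=v_0,\dots,v_{30}=v$ with $v_{10}$, $v_{11}$ and $v_{12+\ell}$ heavy. Indeed, $\{v_{10},v_{11}\}$ must be some pair $\{p_{10},p_{11}\}$, and the path cannot turn into the vertices attached along that arc. The reversed direction would give $v_{12+\ell}=p_{9-\ell}$, which is not heavy. So $v_h=p_h$ for all $h$, and the label is $\ell$.

Every arc atom occurs positively under the existential quantifiers of its own block. Replacing it therefore adds $O(1)$ variables to that block. Moving all quantifiers to the front gives a prenex sentence with the same blocks.

**The parameters.** In all cases $k_d=\Theta(r)$. In (a), the graph is a tree and $s_j=r$. Deleting the hubs shows that we may take $t=r+2$ in (c), where $k_j=\Theta(r)$, and $t=2^r+1$ in (d). All other parameters are bounded in terms of $q$ and $d$, so $F$ is bounded.

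Since $r^2=O(\log^{(d-1)}m)$, where $\log^{(h)}$ is the $h$-fold logarithm, we get $R=\exp^{(d)}(o(r^2))=2^{o(m)}$. Also $n+|\phi|\le8^{m/q}m^{O(1)}$, and the construction takes time polynomial in this bound. The supposed algorithm would thus decide $\Psi$ in time $2^{o(m)+O(m/q)}$. For large $q$ this contradicts ETH. ∎
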